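# A short, self-contained proof of McCauley's near-linear-space bound for approximate near neighbors

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCauley (2024) showed that function inversion beats every "list-of-points" data structure for Euclidean approximate near neighbor search in near-linear space. His proof modifies the data-dependent tree of Andoni, Laarhoven, Razenshteyn and Waingarten, reuses its internal analysis, and extends the Fiat–Naor inversion theorem. We prove his theorem at full strength without using any of these results. The only outside facts we need are the Johnson–Lindenstrauss lemma and the one-dimensional Gaussian tail estimate.

## 1. Introduction

Fix $c>1$. In the *approximate near neighbor* problem (ANN) we preprocess a set $S\subset\mathbb R^d$ of $n$ points and a radius $r$. For each fixed query $q$ that has a point of $S$ within Euclidean distance $r$, we must return a point of $S$ within distance $cr$, with probability at least $0.9$. We use the usual real RAM, with rounding and Gaussian sampling. Let

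$$\alpha(c)=\frac{2c^2-1}{c^4}\left(1-\frac{(c^2-1)^2}{4c^4+(c^2-1)^2}\right).$$

**Theorem 1.** *Euclidean ANN has a data structure with*

- *space $n^{1+o(1)}+O(dn)$,*
- *preprocessing time $n^{1.0125+o(1)}+O(dn\log n)$, and*
- *expected query time $O(n^{\alpha(c)})+O(d\log n)$.*

This is the main theorem of McCauley [McC24, Theorem 2]. He states it with preprocessing time $n^{1.013+o(1)}$ and query time $n^{\alpha(c)+o(1)}$, and suppresses the dependence on $d$.

### Previous work

Andoni, Laarhoven, Razenshteyn and Waingarten [ALRW17] obtained space $n^{1+\rho_u+o(1)}$ and query time $n^{\rho_q+o(1)}$ whenever $c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}\ge\sqrt{2c^2-1}$. They proved this optimal for list-of-points data structures. In near-linear space their query exponent is $(2c^2-1)/c^4$.

McCauley's improvement has two halves.

- **Geometry.** He takes the tree of [ALRW17] together with four of its internal lemmas and claims, and reruns part of its analysis at a different depth. He truncates the tree in two stages. A point lies in many leaves, so he then uses a concentration bound to encode the tree as a family of "route" functions.
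- **Inversion.** He takes the theorem of Fiat and Naor [FN00] and extends it, by subsampling and repeated doubling, to report all preimages.

The inversion half has since been improved. Dinur, Golovnev, Yan and Zhu [DGYZ26] and Naor and Sieradzki [NS26] independently gave rigorous versions of Oechslin's rainbow tables [Oec03], a variant of Hellman's tables [Hel80]. The former authors report all preimages, and observe that this slightly improves McCauley's trade-off [DGYZ26, §5.4]. I know of no earlier proof that avoids the tree of [ALRW17] and its analysis.

### What is new

The contribution is a simpler proof. We replace the entire geometric half, including the part imported from [ALRW17], by a tree with one splitting rule: *cut out balls determined by a few random data points, then split the rest by random cones.* Three features keep the argument short.

1. **The random data points do all the data-dependent work.** Suppose the near neighbor escapes their balls. Then it is probably correlated with few of the remaining points. Moreover, either one of the sampled points answers the query, or the query makes a small angle with its neighbor. We need no search for dense clusters, no rounding to spheres, and no tracking of distorted distances. Every node uses the same two Gaussian thresholds.

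2. **Each point goes to at most one leaf.** The tree is therefore already a function. If we stop splitting at $B$ points, it automatically has about $n/B$ nodes. No truncation argument or routes are needed.

3. **Only leaves with at most $B$ points matter.** We need to recover just one fixed point of such a leaf, with constant probability. The most basic rainbow table does this, with no treatment of heavy images or false alarms.

One tree with its inversion tables takes space about $n/B$ and succeeds with probability about $1/B$. The data structure consists of about $B$ independent copies.

Several ingredients are borrowed. Gaussian partitions, and recentering a cap inside a smaller ball, come from [AINR14, AR15]. Separate thresholds for data and queries are used as in [ALRW17]. Testing the query against a few points stored at each node appears in [ARS17]. Replacing lists by inversion is McCauley's idea. Lemma 6 is a simple case of the rainbow tables of [Oec03, DGYZ26, NS26], and we include a short proof.

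## 2. Setup

Define $\theta_0\in(0,\pi/2)$ by $\cos\theta_0=1-1/c^2$. We prove the following statement.

**Proposition 2.** *Let $\rho,\kappa\in(0,1)$ be constants with*
$$\kappa<\cos\theta_0+\sqrt\rho\,\sin\theta_0. \tag{1}$$
*Then Euclidean ANN can be solved with space $n^{1+o(1)}$, preprocessing time $n^{1+\rho+o(1)}$ and expected query time $n^{1-\kappa^2+4\rho+o(1)}$, plus the terms involving $d$ in Theorem 1.*

**Proof of Theorem 1 from Proposition 2.** Write $\gamma=\cos\theta_0$ and $\sigma=\sin\theta_0$. Then $\sigma^2=(2c^2-1)/c^4$ and $\alpha(c)=4\sigma^2/(4+\gamma^2)$. Set
$$\sqrt\rho=\frac{\gamma\sigma}{4+\gamma^2},\qquad \kappa_0=\gamma+\sigma\sqrt\rho=\frac{5\gamma}{4+\gamma^2}<1 .$$
Since $4+\gamma^2=4\sigma^2+5\gamma^2\ge\sqrt{80}\,\gamma\sigma$, we have $\rho\le1/80=0.0125$. Also,
$$1-\kappa_0^2+5\rho=(\sigma-\gamma\sqrt\rho)^2+4\rho=\frac{16\sigma^2+4\gamma^2\sigma^2}{(4+\gamma^2)^2}=\alpha(c).$$
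Any $\kappa$ slightly below $\kappa_0$ therefore satisfies both (1) and $1-\kappa^2+4\rho<\alpha(c)$. ∎

In fact this gives every query exponent above $\alpha(c)-\rho$. For $c=2$ we get $0.372$ in place of $\alpha(2)=0.3835\ldots$.

### Two standard reductions

Scale so that $r=1$. For the analysis, fix a query $q$ and a point $p\in S$ with $\|p-q\|\le1$. The time bounds will not use the existence of $p$. We assume that $n$ is large. All $o(1)$ terms depend only on $n,c,\rho,\kappa$.

*Low dimension.* We use the Johnson–Lindenstrauss lemma [JL84, IM98] in the following form. For any constant $\delta\in(0,1)$ and any $n$ fixed vectors $v$, a suitably scaled Gaussian matrix $A$ with $D=\Theta(\log n)$ rows satisfies $(1-\delta)\|v\|\le\|Av\|\le\|v\|$ for all of them, with probability at least $0.99$.

Apply this to the vectors $x-q$ for $x\in S$. It then suffices to solve the projected instance with approximation $(1-\delta)c$. For small $\delta$, the strict inequality (1) still holds for this approximation. So we rename it $c$ and work in $\mathbb R^D$. This step accounts for all the terms involving $d$.

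*Bounded radius.* Partition $\mathbb R^D$ by a randomly shifted grid of cubes of side $100D$. It separates $p$ from $q$ with probability at most $\|p-q\|_1/(100D)\le0.01$. We build a separate structure for each nonempty cube, and the query finds its cube by binary search.

From now on we consider the points $x_1,\dots,x_m$ of one cube. They lie in a ball of radius $R_0=50D^{3/2}$. By repeating points, assume that $m$ is a power of two. Repeated points count as distinct.

### Parameters

Let $K=\lceil\sqrt{\log_2n}\rceil$, and set
$$b=2^K,\qquad L=\lceil K^{3/4}\rceil,\qquad \varepsilon=K^{-1/4},\qquad t=\sqrt{2\ln b}.$$
Increase $n$ by a factor $n^{o(1)}$ so that $n=b^K$. Then $m\le n$. Put $B=\lceil n^\rho\rceil$.

These choices ensure that $b\to\infty$, that $\varepsilon\to0$, and, since $R_0=O(K^3)$, that
$$2^{K+L}b^L=n^{o(1)},\qquad (1-\varepsilon^2)^{(L-1)/2}R_0=o(1). \tag{2}$$
For a standard normal variable $Z$, the usual tail estimate reads
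$$\Pr[Z>at]\le b^{-a^2}\ \text{ for all }a\ge0,\qquad \Pr[Z>at]=b^{-a^2-o(1)}\ \text{ for fixed }a>0. \tag{3}$$

## 3. The tree

Each node has a ball and a set $X$ of data points in that ball. The root has all $m$ points and the ball of radius $R_0$. There are two kinds of edges, *ball edges* and *cone edges*. A node is a leaf if $|X|\le B$, or if its path from the root has $L$ ball edges or $K$ cone edges. A leaf is *small* if $|X|\le B$.

Whenever we discuss a node, **we put the origin at the center of its ball**, and write $R$ for the radius.

**Splitting a node.** Start with $Y=X$, and use fresh randomness.

1. Repeat the following $b$ times, or until $Y$ is empty. Choose a uniformly random *pivot* $z\in Y$. Create a *ball child* with center $\varepsilon z$ and radius $\sqrt{1-\varepsilon^2}\,R$. Move to this child all points of $Y$ that lie in its ball.

2. Draw independent standard Gaussian vectors $g_1,\dots,g_b$. Create $b$ *cone children*, each with the same ball as the parent. Send each $x\in Y$ to the first cone child $i$ with $\langle g_i,x\rangle>t\|x\|$. Discard $x$ if there is no such $i$.

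We store the balls, the pivots, the vectors $g_i$, and a mark on each small leaf. **We do not store the sets $X$.**

**Searching.** Start at the root. At an internal node, compare $q$ with every pivot. Then visit all ball children, and every cone child $i$ with $\langle g_i,q\rangle>\kappa t\|q\|$.

The search *succeeds* if it meets a pivot within distance $c$ of $q$, or visits a small leaf whose set contains $p$.

**Lemma 3 (cost).** *The tree takes space $n^{o(1)}m/B$ when $m\ge B$, and is built in time $n^{o(1)}m$. The leaf of a given data point, if it has one, can be found in time $n^{o(1)}$. The search takes expected time $n^{1-\kappa^2+o(1)}$.*

*Proof.* The depth is at most $K+L$. The internal nodes at one depth have disjoint sets of more than $B$ points, so there are at most $m/B$ of them. Each takes $O(bD)=n^{o(1)}$ space together with its children.

A data point moves to the first ball child whose ball contains it, or failing that to the first cone that contains it. This takes $O(bD)$ time per level, which gives the bounds for building the tree and finding a leaf.

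At an internal node the search visits at most $b$ ball children. By (3), it visits at most $b^{1-\kappa^2}$ cone children in expectation. So for each sequence of edge kinds, the expected number of visited nodes whose path has that sequence is at most $b^Lb^{(1-\kappa^2)K}=b^Ln^{1-\kappa^2}$. There are fewer than $2^{K+L+1}$ sequences, and (2) completes the proof. ∎

The next lemma contains the geometry.

**Lemma 4 (one node).** *Fix an internal node with $p\in X$. With probability at least $1/2$ over step 1, at least one of the following holds.*

- **(a)** *Some pivot is within distance $c$ of $q$.*
- **(b)** *The point $p$ goes to a ball child.*
- **(c)** *With probability at least $b^{-\rho}$ over step 2, $p$ goes to a cone child that passes the query's test and has at most $b^{\rho-1}|X|$ points.*

*Proof.* For $x,z\in X$ we have $\|x-\varepsilon z\|^2\le(1+\varepsilon^2)R^2-2\varepsilon\langle x,z\rangle$ and $\|x-\varepsilon z\|\le\|x\|+\varepsilon R$. Hence, if $x$ lies outside the ball created for a pivot $z$, then
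$$\langle x,z\rangle<\varepsilon R^2\qquad\text{and}\qquad\|x\|>(1-2\varepsilon)R. \tag{4}$$

*Few remaining points are aligned with $p$.* Call $x$ *aligned* if $\langle x,p\rangle\ge\varepsilon R^2$. By (4), an aligned pivot removes $p$ from $Y$. So while $Y$ contains $p$ and more than $|X|/b$ aligned points, each round of step 1 removes $p$ with probability at least $1/b$. This situation survives all $b$ rounds with probability at most $(1-1/b)^b<1/2$.

Fix an outcome of step 1 in which it does not survive, and suppose that (a) and (b) fail. We prove (c). The final set $Y$ contains $p$ and at most $|X|/b$ aligned points. There are exactly $b$ pivots, and all are farther than $c$ from $q$.

*The angle between $p$ and $q$ is small.* By (4), any two pivots have inner product less than $\varepsilon R^2$. Their mean $\bar z$ therefore satisfies $\|\bar z\|^2\le(1/b+\varepsilon)R^2=o(R^2)$. Average over the pivots, and use $2\|q\|R\le\|q\|^2+R^2$ and $\|p\|>(1-2\varepsilon)R$:
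$$c^2<\frac1b\sum_z\|q-z\|^2\le\|q\|^2+R^2+2\|q\|\|\bar z\|\le(1+o(1))\,\Sigma,\qquad\text{where }\Sigma=\|p\|^2+\|q\|^2 .$$
In particular $\Sigma>1$. Since $\|p-q\|\le1$, we have $2\langle p,q\rangle\ge\Sigma-1>0$. Also $2\|p\|\|q\|\le\Sigma$. So the angle $\theta$ between $p$ and $q$ satisfies
$$\cos\theta\ge1-1/\Sigma\ge\cos\theta_0-o(1).$$

Using (1), fix a constant $s\in(0,\sqrt\rho)$ with $\cos\theta_0+s\sin\theta_0>\kappa$. The function $\cos\phi+s\sin\phi$ is concave on $[0,\pi/2]$, and it exceeds $\kappa$ at $0$ and in a neighborhood of $\theta_0$. Hence
$$\cos\theta+s\sin\theta>\kappa. \tag{5}$$

*One cone.* Write $\hat x=x/\|x\|$, and write $\hat q=\hat p\cos\theta+w\sin\theta$ with $w$ a unit vector orthogonal to $p$. Let $g$ be a standard Gaussian vector, and let $C=\{x:\langle g,x\rangle>t\|x\|\}$ be its cone. By (3) and independence,
$$\Pr\big[\langle g,\hat p\rangle>t\text{ and }\langle g,w\rangle>st\big]=b^{-1-s^2-o(1)}. \tag{6}$$
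On this event $p\in C$, and $\langle g,\hat q\rangle>\kappa t$ by (5).

We next bound the number of points in the cone. If $x\in Y$ is not aligned, then (4) gives $\|\hat x+\hat p\|^2\le2+2\varepsilon/(1-2\varepsilon)^2=2+o(1)$. So by (3),
$$\Pr[p,x\in C]\le\Pr\big[\langle g,\hat x+\hat p\rangle>2t\big]\le b^{-2+o(1)}.$$
For each of the at most $|X|/b$ aligned points $x\in Y$, we use $\Pr[p,x\in C]\le\Pr[p\in C]\le1/b$. Summing over $Y$ gives $\mathbb E\big[\mathbf 1_{p\in C}\,|C\cap Y|\big]\le b^{-2+o(1)}|X|$. By Markov's inequality,
$$\Pr\big[p\in C\text{ and }|C\cap Y|>b^{\rho-1}|X|\big]\le b^{-1-\rho+o(1)}. \tag{7}$$

Call $g$ *lucky* if $p\in C$, $\langle g,\hat q\rangle>\kappa t$ and $|C\cap Y|\le b^{\rho-1}|X|$. Since $s^2<\rho$, subtracting (7) from (6) shows that $g$ is lucky with probability at least $b^{-1-s^2-o(1)}$.

*All $b$ cones.* The events "$g_i$ is lucky and $p$ lies in no earlier cone" are disjoint for $i=1,\dots,b$. Each has probability at least $(1-1/b)^b\,b^{-1-s^2-o(1)}$. Their union therefore has probability at least $b^{-s^2-o(1)}\ge b^{-\rho}$. This proves (c). ∎

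**Lemma 5 (the whole tree).** *The search succeeds with probability at least $2^{-K-L}n^{-\rho}$.*

*Proof.* Consider a node whose path has $k$ cone edges and $\ell$ ball edges. Call it *good* if the search visits it, $p\in X$, $\ell<L$, and $|X|\le n\,b^{(\rho-1)k}$. We claim that, conditioned on all choices made above a good node, the search succeeds in its subtree with probability at least
$$\pi(k,\ell)=(2b^\rho)^{-(K-k)}\,2^{-(L-\ell)}.$$
The root is good, so the claim proves the lemma.

We use downward induction on $k+\ell$. A good leaf is small, because $k=K$ implies $|X|\le n^\rho\le B$. So at a good leaf the search succeeds. At a good internal node, it suffices to show that each case of Lemma 4 gives success probability at least $2\pi(k,\ell)$.

- In case (a), the probability is $1\ge2\pi(k,\ell)$.
- Suppose (b) holds and (a) fails. Any pivot $z$ gives $c<\|q-z\|\le1+2R$. Since $R=(1-\varepsilon^2)^{\ell/2}R_0$, (2) forces $\ell<L-1$. The ball child containing $p$ is therefore good, and the probability is at least $\pi(k,\ell+1)=2\pi(k,\ell)$.
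- In case (c), the probability is at least $b^{-\rho}\pi(k+1,\ell)=2\pi(k,\ell)$. ∎

## 4. Recovering a point from its leaf

We write $[m]=\{1,\dots,m\}$. The notation $\tilde O$ hides factors polylogarithmic in $n$.

**Lemma 6.** *Let $m$ be a power of two with $B^3\le m\le n$. Let $f$ map $[m]$ to labels of $O(\log n)$ bits, with at most $B$ preimages per label, and let $f$ be computable in time $T$. In time $\tilde O(Tm)$ we can build a randomized structure of size $\tilde O(m/B)$ with the following properties. Given a label, it outputs a list of elements of $[m]$ in time $\tilde O(TB^3)$. For each fixed $x\in[m]$, the list for $f(x)$ contains $x$ with probability at least $1/2$.*

*Proof.* We describe one *table*. Independently draw pairwise independent hash functions $h_1,\dots,h_{B-1}$ from labels to $[m]$, for example uniformly random affine maps over $\mathbb F_2$. A *chain* is a sequence $u_1,\dots,u_B$ with $u_{j+1}=h_j(f(u_j))$. Its *key* is $f(u_B)$. Generate $M=\lceil m/(4B^2)\rceil$ chains from independent uniform starting points. Store the hash functions and a sorted list of the keys that occur, with one starting point for each key.

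Given a label $y$, do the following for each $j\in[B]$. Apply $f\circ h_j,\dots,f\circ h_{B-1}$ to $y$ in this order. If the result is a stored key, regenerate the stored chain and output its elements. This takes time $\tilde O(TB^2)$ in total. If $y=f(x)$ and $x$ lies on a stored chain, then $x$ is output.

Fix $x$ and one of the $M$ chains, $u$. Its entries are independent and uniform, so it contains $x$ with probability $1-(1-1/m)^B\ge B/(2m)$.

Now condition on all of $u$. This fixes only the value of each $h_j$ at $f(u_j)$. The functions $h_j$ remain independent, and each of their other values remains uniform. Say that another chain $v$ *interferes* at step $j$ if $v_j=x$ or $f(v_j)=f(u_j)$. At most $B+1$ values of $v_j$ do this. If $v$ has not interfered before step $j$, then $v_j$ is conditionally uniform. So some other chain interferes with probability at most
$$(M-1)\cdot B\cdot\frac{B+1}{m}\le\frac12 .$$

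Thus, with probability at least $B/(4m)$, the chain $u$ is both the only chain containing $x$ and the only chain with its key. In that case it is stored. These $M$ events are disjoint, so the table outputs $x$ with probability at least $MB/(4m)\ge1/(16B)$.

Use $16B$ independent tables. They succeed with probability at least $1-1/e>1/2$. Their size is $\tilde O(B(M+B))=\tilde O(m/B)$, and building them takes $16MB^2=O(m)$ evaluations of $f$. ∎

## 5. Proof of Proposition 2

If a cube has $m<B^3$ points, the query simply scans them.

Otherwise, build the tree of Section 3. If $x_i$ lies in a small leaf, let $f(i)$ be the number of that leaf. Give every other index $i$ a label of its own. Each label has at most $B$ preimages, and by Lemma 3 we can compute $f$ in time $n^{o(1)}$. Build the structure of Lemma 6 for $f$.

To answer a query, search the tree and run Lemma 6 on the number of every small leaf visited. Return any pivot or listed point that lies within distance $c$ of $q$. By Lemmas 5 and 6, we find such a point with probability at least $2^{-K-L-1}n^{-\rho}$.

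Use $\lceil10\cdot2^{K+L}n^\rho\rceil=n^{\rho+o(1)}$ independent copies of the tree and its tables, all sharing one array $x_1,\dots,x_m$. They all fail with probability at most $e^{-5}<0.01$. Including the two reductions of Section 2, the failure probability is at most $0.03$.

Lemmas 3 and 6, with $B=\lceil n^\rho\rceil$, give the following costs up to factors $n^{o(1)}$.

| | One copy | All copies |
|---|---|---|
| Space | $m/B$ | $m$ |
| Preprocessing time | $m$ | $m\,n^{\rho}$ |
| Expected query time | $n^{1-\kappa^2}B^3$ | $n^{1-\kappa^2+4\rho}$ |

The values of $m$ sum to at most $2n$ over all cubes, and a query uses only one cube. This proves Proposition 2, and with it Theorem 1. ∎

## Appendix. McCauley's black-box trade-off

Lemma 6 also yields McCauley's other space–query trade-off [McC24, Theorem 1]. Nothing above depends on this appendix.

Take a locality-sensitive hash family with exponent $\rho\le1$, concatenated as usual. Points within distance $r$ then collide with probability $\Omega(n^{-\rho})$, and points farther apart than $cr$ collide with probability $O(1/n)$. Suppose a function takes $O(n^{1-\rho})$ space, and that hash values and distances take time $T$ to compute.

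**Claim.** *For $0\le s\le\rho$, ANN can be solved with $\tilde O(n^{1+\rho-s})$ space beyond the input and expected query time $\tilde O(Tn^{\rho+3s})$. Preprocessing samples $O(n^\rho)$ functions and takes $\tilde O(Tn^{1+\rho})$ further time.*

(McCauley writes the preprocessing time as $O(n^{1+\rho})$. His construction also pays the factor $T$ and the logarithms.)

*Proof.* Assume that $n$ is a power of two, and let $B=\lceil n^s\rceil$. If $B^3>n$, scan the points. Otherwise draw $O(n^\rho)$ functions, enough that $p$ collides with $q$ under one of them with probability at least $0.99$.

For each function $h$, sort the pairs $(h(x_i),i)$, cut the list into blocks of $B$, and store the first index of each block. Let $f(i)$ be the number of the block containing $i$. Binary search computes $f$ in time $\tilde O(T)$. Build $O(\log n)$ copies of the structure of Lemma 6 for $f$. With probability $1-O(1/n)$, every block of every function is then recovered in full. The space and preprocessing bounds follow.

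For each $h$, the query locates the consecutive blocks whose range could contain $h(q)$. It recovers them one at a time, stopping at the first point within distance $cr$. Apart from the first and the last, these blocks contain only points that collide with $q$. So if $F$ far points collide with $q$, at most $3+F/B$ blocks are processed, and $\mathbb E F=O(1)$. If recovery fails, at most $n$ blocks are processed, which adds $O(1)$ to the expectation. Each block costs $\tilde O(TB^3)$. ∎
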